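\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Exm}{Example}[section]
\newtheorem{Dfn}{Definition}[section]
\newtheorem{Rmk}{Remark}[section]
\newtheorem{Assum}{Assumption}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Comparing principal Dirichlet eigenfunctions\\ by interior estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chao and Saloff-Coste proved two-sided bounds for the principal Dirichlet
eigenfunction of a domain lying between two inner uniform domains. Their proof
rests on intrinsic ultracontractivity and a Carleson estimate, both taken from
the boundary theory of such domains. We give a short proof that uses only domain
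monotonicity, the interior Harnack inequality, and bounds for the heat kernel of
the ambient space. Its main step is a linear inequality for the survival
probability, iterated along a summable sequence of times. The proof works in
every strictly local regular Dirichlet space with volume doubling and
Poincar\'e inequalities. It also extends the theorem to John domains and removes
all assumptions on the measure of boundary layers.
\end{abstract}

{\small {\it AMS 2020 subject classifications}: Primary 31C25, 35B51, 35J05;
Secondary 35K08, 60J60}

\tableofcontents

\section{Introduction}

Let $U\subseteq\mathbb{R}^n$ be a bounded domain. The Rayleigh quotient
\[
  \int_U|\nabla f|^2\,dx\Big/\int_U f^2\,dx,\qquad f\in W^{1,2}_0(U)\setminus\{0\},
\]
has a least value $\lambda_U$, attained by a unique positive function $\varphi_U$
with $\|\varphi_U\|_2=1$. Enlarging $U$ decreases $\lambda_U$ and increases the
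Dirichlet heat kernel. The eigenfunction $\varphi_U$ has no such monotonicity.
Chao and Saloff-Coste \cite{CS} showed that monotonicity does hold up to a
multiplicative constant near an inner uniform domain (Definition \ref{iu}). The
purpose of this paper is to give a simpler proof of their result. In Euclidean
space we obtain the following form of it.

\begin{Theo}\label{euclid}
Let $V\subseteq\mathbb{R}^n$ be a bounded $(C_0,c_0)$-inner uniform domain,
star-shaped about the origin. Let $c\geq1$, and let $U$ be any domain with
$V\subseteq U\subseteq cV$.
\begin{enumerate}
\item Suppose $c\leq c_1$. Then $\varphi_U\lesssim\varphi_{cV}$ on $U$. If $U$ is
$(C_0,c_0)$-inner uniform, then also $\varphi_V\lesssim\varphi_U$ on $V$. The
implied constants depend only on $n,C_0,c_0,c_1$.
\item There is $c_*=c_*(n,C_0,c_0)>1$ such that, if $c\leq c_*$, both
inequalities hold with no further assumption on $U$. The implied constants depend
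only on $n,C_0,c_0$.
\end{enumerate}
\end{Theo}

This contains \cite[Theorem 1.1]{CS}. There the second part assumes in addition
that the $\delta\diam(V)$-neighborhood of $\partial V$ occupies at most a fraction
$A\delta^B$ of $V$, and the constant depends on $A$ and $B$. The general versions
\cite[Theorems 4.2 and 4.3]{CS} are set in a Dirichlet space with volume doubling
and Poincar\'e inequalities up to a scale $R\in(0,\infty]$, with constants $D_0$
and $P_0$. We recover them in Theorem \ref{general}. All these upper and lower
bounds are cases of one inequality for John domains (Definition \ref{john}).

\begin{Theo}\label{main}
Let $X$ be a Dirichlet space satisfying Assumption \ref{assum}, and let
$\Omega\subseteq X$ be a $(\kappa,\ell)$-John domain with $\ell\leq KR$ for some
$K\geq1$. There are $\varepsilon\in(0,1]$ and $C\geq1$, depending only on
$D_0,P_0,\kappa,K$, with the following property. If $U$ and $W$ are domains with
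\[
  U\subseteq\Omega\subseteq W\subseteq\{x\in X:d(x,\Omega)<\varepsilon\ell\},
\]
and $U$ contains a ball of radius $\kappa\ell$, then $\varphi_U\leq C\varphi_W$
on $U$.
\end{Theo}

Here is the idea. Let $P^\Omega_t$ be the Dirichlet heat semigroup of $\Omega$,
and put $w=\varphi_W/\varphi_W(o)$, where $o$ is the center of $\Omega$. Near each
point of $\Omega$, and at each scale $r$, there is a ball which the free diffusion
occupies at time $r^2$ with probability at least $1-q>0$. A chain of about
$\ell/r$ equal balls joins it to $o$. This gives
\begin{equation}\label{idea}
  P^\Omega_{r^2}\one\leq q+H^{\ell/r}\,w .
\end{equation}
Since $P_t^\Omega w\leq w$, the inequality can be iterated, and the constant term
is multiplied by $q$ each time. If $\ell/r$ runs through an arithmetic progression
of small step, then the times $r^2$ have a finite sum, and so do the accumulated
coefficients of $w$. Hence $P_T^\Omega\one\lesssim w$ at a time $T\asymp\ell^2$.
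The same ball shows that $\varphi_W(o)\asymp\|\varphi_W\|_\infty$. The theorem
follows because $\varphi_U\lesssim\|\varphi_U\|_\infty P^\Omega_T\one$.

We now compare this with earlier work. First, the proof in \cite{CS} quotes two
results of Lierl and Saloff-Coste \cite{LS}: a two-sided form of intrinsic
ultracontractivity and a Carleson estimate. The former comes from a boundary
Harnack principle, weighted Poincar\'e inequalities, and heat kernel bounds for a
Doob transform. The lower bound in \cite{CS} then requires a further argument
locating the $L^2$ mass of $\varphi_U$. The sequel \cite{CS2} adapts the same
method to annular domains. None of these ingredients is used below. We do keep two
elementary devices from \cite[Lemmas 4.2 and 4.5]{CS}, and prove them again: the
heat kernel bound for $\|\varphi_U\|_\infty$, and the Harnack chain of equal balls.

Second, intrinsic ultracontractivity, introduced by Davies and Simon \cite{DS}, is
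known well beyond inner uniform domains. Ba\~nuelos \cite{Ban} and Cipriani
\cite{Cip} prove it through logarithmic Sobolev inequalities, and Bass and Burdzy
\cite{BB} treat rough domains probabilistically. The closest precedent for our
Lemma \ref{survival} is the work of Aikawa \cite{Aik}, who bounds the survival
probability by the Green function using capacitary width and a parabolic box
argument. See \cite{ABM} for manifolds, including the case of John domains. The
principle of playing decay in a boundary layer against the loss along a Harnack
chain belongs to these works. It also underlies the proof of the boundary Harnack
principle by De Silva and Savin \cite{DSS}. Recently Hara \cite{Hara} bounded a
subsolution by a positive solution on uniform domains, using boundary layer
volumes, a weighted Sobolev inequality and De Giorgi iteration. Our contribution
is the observation that, for the present problem, \eqref{idea} and a geometric
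series suffice. No capacities, Green functions, level sets or energy estimates
are needed.

Third, Lemma \ref{center} tests the identity
$P_t^W\varphi_W=e^{-\lambda_Wt}\varphi_W$ against the supremum of $\varphi_W$. This
device is used by Rachh and Steinerberger \cite{RS} and in \cite[Section 5]{CS}.
There the gain comes from killing at the boundary, while here it comes from an
interior ball.

Section \ref{examples} contains two examples. Section \ref{prelim} states the
standard facts that we use and checks that inner uniform domains are John domains.
The theorems are proved in Section \ref{proofs}.

\section{Examples}\label{examples}

\begin{Exm}
Assumption \ref{assum} holds with $R=\infty$ for symmetric uniformly elliptic
operators in divergence form on $\mathbb{R}^n$, for complete manifolds of
nonnegative Ricci curvature, and for sub-Laplacians on Lie groups of polynomial
growth; see \cite{GS}. For the Laplacian on $\mathbb{R}^n$, all the estimates that
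we need are classical. The heat kernel is explicit. The Harnack inequality
\eqref{harnack} below follows from the one for the positive harmonic function
$e^{\sqrt{\lambda_U}\,y}\varphi_U(x)$ on $U\times\mathbb{R}$, and the eigenvalue
bound in \eqref{harnack} follows from scaling. Thus the proof of Theorem
\ref{euclid} is entirely elementary.
\end{Exm}

\begin{Exm}
For $0<h<1/8$, let $V_h$ be the unit disk in $\mathbb{R}^2$ with the set
\[
  \big([-1,-\tfrac14]\cup[\tfrac14,\tfrac12-h]\cup[\tfrac12+h,1]\big)\times\{0\}
\]
removed. As $h\to0$ the inner uniformity constants of $V_h$ degenerate, because a
short curve between the points $(\frac12,\pm\sqrt h)$ must cross the gap of width
$2h$. On the other hand, every $V_h$ is $(\frac18,2)$-John: go straight to the
nearer of the points $(0,\pm\frac12)$, and then to the origin. Theorem \ref{main}
therefore gives $\varphi_{V_h}\leq C\varphi_W$ on $V_h$ for every domain $W$ with
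$V_h\subseteq W\subseteq B(0,1+2\varepsilon)$, where $C$ and $\varepsilon$ are
absolute constants.
\end{Exm}

\section{Preliminaries}\label{prelim}

\subsection{Notation}

We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on the parameters
indicated, and $A\asymp B$ if $A\lesssim B\lesssim A$. Balls $B(x,r)$ are open. A
\emph{domain} is a nonempty, bounded, connected, open, proper subset of $X$, and
functions on a domain are extended by zero. For a domain $\Omega$ we set
\[
  \delta_\Omega(x)=d(x,X\setminus\Omega),\qquad \rho_\Omega=\sup_X\delta_\Omega .
\]
The inner distance $d_\Omega(x,y)\geq d(x,y)$ is the infimum of the lengths of
curves joining $x$ to $y$ in $\Omega$, and $\diam_\Omega$ is the diameter of
$(\Omega,d_\Omega)$.

\subsection{The Dirichlet space and the parabolic Harnack inequality}

Our setting is that of \cite{CS}; see \cite{FOT,GS} for background. Let $X$ be a
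connected, locally compact, separable space, let $\mu$ be a Radon measure of full
support, and let $(\mathcal{E},\mathcal{D}(\mathcal{E}))$ be a strictly local
regular Dirichlet form on $L^2(X,\mu)$ with energy measure $\Gamma$.

\begin{Assum}\label{assum}
The intrinsic distance $d$ of $\mathcal{E}$ is a complete metric which induces the
topology of $X$. Moreover, there are $R\in(0,\infty]$ and constants $D_0,P_0$ such
that, for every ball $B$ of radius $r\leq R$ and every
$f\in\mathcal{D}(\mathcal{E})$,
\[
  \mu(2B)\leq D_0\,\mu(B),\qquad
  \min_{\xi\in\mathbb{R}}\int_B|f-\xi|^2\,d\mu\leq P_0\,r^2\int_Bd\Gamma(f,f).
\]
\end{Assum}

Under this assumption $(X,d)$ is a length space and its bounded sets are
relatively compact \cite[Chapter 2]{GS}. Also, $R$ may be replaced by any finite
multiple $KR$, with new constants that depend only on $D_0,P_0,K$
\cite[Section 2]{HS}. We use the following theorem of Grigor'yan \cite{Gri},
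Saloff-Coste \cite{Sal} and Sturm \cite{Stu}; see also \cite{HS}. It concerns only
the ambient space and involves no boundary.

\begin{Theo}\label{ambient}
Under Assumption \ref{assum} there are $G_0,H_0\geq2$, depending only on $D_0$ and
$P_0$, such that the following hold for $0<r<R$.
\begin{enumerate}
\item The heat semigroup $P_t$ of $X$ has a continuous kernel $p$, and for all
$x,y\in X$,
\begin{equation}\label{gauss}
  \frac{\exp(-G_0\,d(x,y)^2/r^2)}{G_0\,\mu(B(x,r))}\leq p(r^2,x,y)
  \leq\frac{G_0}{\mu(B(x,r))}.
\end{equation}
\item Every nonnegative weak solution $u$ of the heat equation in
$(0,r^2)\times B(z,r)$ has a continuous version, and
\[
  \sup_{(r^2/4,\,r^2/2)\times B(z,r/2)}u\ \leq\ H_0
  \inf_{(3r^2/4,\,r^2)\times B(z,r/2)}u .
\]
\end{enumerate}
\end{Theo}

\subsection{Dirichlet heat kernel and eigenfunctions}

For a domain $U$, the Dirichlet heat semigroup $P^U_t$ is compact on $L^2(U,\mu)$
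and has a continuous symmetric kernel $p^U$. Its principal eigenfunction
$\varphi_U$ is continuous and positive on $U$, and we normalize it by
$\|\varphi_U\|_2=1$. For domains $U\subseteq W$ we have the standard relations
\begin{equation}\label{mono}
  0\leq p^U\leq p^W\leq p,\qquad P_t\one\leq1,\qquad
  P^U_t\varphi_U=e^{-\lambda_Ut}\varphi_U,\qquad \lambda_U\geq0 .
\end{equation}

We need two consequences of Theorem \ref{ambient}. Suppose $B(z,r)\subseteq U$ and
$r<R$. Comparing the solution $e^{-\lambda_Ut}\varphi_U$ at the times $r^2/3$ and
$5r^2/6$ gives $e^{\lambda_Ur^2/2}\varphi_U(x)\leq H_0\varphi_U(y)$ for
$x,y\in B(z,r/2)$. Hence
\begin{equation}\label{harnack}
  \sup_{B(z,r/2)}\varphi_U\leq H_0\inf_{B(z,r/2)}\varphi_U,
  \qquad \lambda_Ur^2\leq2\log H_0 .
\end{equation}

Next suppose $U\subseteq B(o,2\ell)$ and $4\ell<R$. For $x\in U$ we have
$B(o,2\ell)\subseteq B(x,4\ell)$, so the Cauchy--Schwarz inequality, \eqref{gauss}
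and doubling give
\[
  e^{-2\lambda_U\ell^2}\varphi_U(x)^2\leq P_{\ell^2}(\varphi_U^2)(x)
  \leq\frac{G_0}{\mu(B(x,\ell))}\leq\frac{G_0D_0^2}{\mu(B(o,2\ell))}.
\]
Together with $1\leq\mu(U)\|\varphi_U\|_\infty^2$, this shows that
\begin{equation}\label{sup}
  1\leq\mu(B(o,2\ell))\,\|\varphi_U\|^2_\infty\leq G_0D_0^2\,e^{2\lambda_U\ell^2}.
\end{equation}

\subsection{Inner uniform domains and John domains}

\begin{Dfn}\label{iu}
Let $C_0\geq1$ and $0<c_0\leq1$. A domain $\Omega$ is
\emph{$(C_0,c_0)$-inner uniform} if any two distinct points $x,y\in\Omega$ are
joined by a curve in $\Omega$ of length at most $C_0d_\Omega(x,y)$, each point $z$
of which satisfies
\[
  \delta_\Omega(z)\geq c_0\,\frac{d_\Omega(x,z)\,d_\Omega(z,y)}{d_\Omega(x,y)}.
\]
\end{Dfn}

\begin{Dfn}\label{john}
Let $0<\kappa\leq1$ and $\ell>0$. A domain $\Omega$ is \emph{$(\kappa,\ell)$-John}
with center $o$ if $\delta_\Omega(o)\geq\kappa\ell$ and every $x\in\Omega$ is
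joined to $o$ by a curve in $\Omega$ of length at most $\ell$, each point $z$ of
which satisfies $\delta_\Omega(z)\geq\kappa\,d(x,z)$.
\end{Dfn}

Both notions go back to \cite{MS}. The next lemma is well known, and we include
the proof to keep track of the constants.

\begin{Lemma}\label{iujohn}
If $\Omega$ is $(C_0,c_0)$-inner uniform, then
$\rho_\Omega\leq\diam_\Omega\leq4\rho_\Omega/c_0$. Moreover, $\Omega$ is
$(\kappa,\ell)$-John whenever $\ell\geq4C_0\rho_\Omega/c_0$ and
$\kappa\leq\min\{c_0^2/8,\ \rho_\Omega/\ell\}$.
\end{Lemma}

\begin{proof}
Write $\rho=\rho_\Omega$ and choose $o$ with $\delta_\Omega(o)=\rho$. As $X$ is
connected, $d(o,\cdot)$ takes every value in $[0,\rho)$ on
$B(o,\rho)\subseteq\Omega$. Thus $\rho\leq\diam_\Omega$. The curve joining $x$ to
$y$ in Definition \ref{iu} contains a point $z$ with
$d_\Omega(x,z)=d_\Omega(x,y)/2\leq d_\Omega(z,y)$. Thus
$\rho\geq c_0d_\Omega(x,y)/4$, which gives $\diam_\Omega\leq4\rho/c_0$.

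Now take $y=o$. The curve has length at most $C_0\diam_\Omega\leq\ell$. Let $z$ be
a point on it. If $d(z,o)\leq\rho/2$, then
$\delta_\Omega(z)\geq\rho/2\geq c_0d(x,z)/8$. Otherwise
$\delta_\Omega(z)\geq c_0\,d(x,z)\rho/(2\diam_\Omega)\geq c_0^2\,d(x,z)/8$.
\end{proof}

\section{Proofs of main results}\label{proofs}

In Sections \ref{ballsec}--\ref{compsec}, $\Omega$ is a $(\kappa,\ell)$-John domain
with center $o$, and $\ell\leq KR$. All constants depend only on
$D_0,P_0,\kappa,K$. After replacing $R$ by $5KR$, we may assume that $4\ell<R$. By
\eqref{harnack}, every domain $U$ that contains a ball of radius $\kappa\ell$
satisfies
\begin{equation}\label{eig}
  \lambda_U\ell^2\leq\Lambda:=2\kappa^{-2}\log H_0 .
\end{equation}

\subsection{An interior ball at every scale}\label{ballsec}

\begin{Lemma}\label{ball}
There are constants $q\in(0,1)$ and $H>1$ with the following property. Let
$s\geq1$ and $r=\ell/s$, and let $x\in X$ satisfy $d(x,\Omega)<r$. Then there is a
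ball $B\subseteq\Omega\cap B(x,3r)$ of radius $\kappa r/2$ such that
\[
  P_{r^2}\one_{X\setminus B}(x)\leq q
  \qquad\text{and}\qquad
  H^{-s}\leq\frac{\varphi_W}{\varphi_W(o)}\leq H^{s}\ \text{ on }B
\]
for every domain $W\supseteq\Omega$.
\end{Lemma}

\begin{proof}
Pick $x'\in\Omega$ with $d(x,x')<r$. If $d(x',o)\leq r$, let $y=o$. Otherwise let
$y$ be the last point at distance $r$ from $x'$ on the John curve from $x'$ to
$o$. In both cases $d(x,y)<2r$, and $y$ is joined to $o$ by a curve of length at
most $\ell=sr$ on which $\delta_\Omega\geq\kappa r$. Put $B=B(y,\kappa r/2)$, so
that $B\subseteq\Omega\cap B(x,3r)$.

Cut this curve into at most $4s/\kappa$ arcs of length at most $\kappa r/3$. By
\eqref{harnack} with radius $\kappa r$, the function $\varphi_W$ varies by a factor
of at most $H_0$ on each arc, and also on $B$. This gives the second assertion
with $H=H_0^{5/\kappa}$.

Since $B\subseteq B(x,3r)$ and $B(x,r)\subseteq B(y,3r)$, the lower bound in
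\eqref{gauss} and doubling give
\[
  P_{r^2}\one_B(x)\geq\frac{e^{-9G_0}}{G_0}\,
  \frac{\mu(B(y,\kappa r/2))}{\mu(B(y,3r))}\gtrsim1 .
\]
As $P_{r^2}\one\leq1$, the first assertion follows.
\end{proof}

\subsection{Lower bounds for $\varphi_W$}

The next lemma uses the lower bound for $\varphi_W$ on $B$, and the one after it
uses the upper bound.

\begin{Lemma}\label{survival}
There is a time $T\lesssim\ell^2$ such that, for every domain $W\supseteq\Omega$,
\[
  P^\Omega_T\one\lesssim\frac{\varphi_W}{\varphi_W(o)}\quad\text{on }\Omega .
\]
\end{Lemma}

\begin{proof}
Let $w=\varphi_W/\varphi_W(o)$. By \eqref{mono}, $P^\Omega_tw\leq P^W_tw\leq w$ for
all $t>0$. Given $x\in\Omega$ and $s\geq1$, the ball of Lemma \ref{ball} satisfies
$\one\leq\one_{X\setminus B}+H^sw$. Apply $P^\Omega_{\ell^2/s^2}$ and evaluate at
$x$. Since $x$ is arbitrary, we obtain
\begin{equation}\label{step}
  P^\Omega_{\ell^2/s^2}\one\leq q+H^sw\quad\text{on }\Omega .
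\end{equation}
Fix $a>0$ so small that $qH^a<1$, and set
\[
  t_k=\frac{\ell^2}{(1+ak)^2},\qquad
  T=\sum_{k=0}^\infty t_k\leq\Big(1+\frac1a\Big)\ell^2 .
\]
We claim that, for every $m\geq1$,
\[
  P^\Omega_{t_0+\dots+t_{m-1}}\one\leq q^m+w\sum_{k=0}^{m-1}q^kH^{1+ak}.
\]
For $m=1$ this is \eqref{step} with $s=1$. To pass from $m$ to $m+1$, apply
$P^\Omega_{t_m}$ to both sides, then use \eqref{step} with $s=1+am$ on the first
term and $P^\Omega_{t_m}w\leq w$ on the second. This proves the claim. The function
$P^\Omega_t\one$ is nonincreasing in $t$, so letting $m\to\infty$ gives
$P^\Omega_T\one\leq Hw/(1-qH^a)$.
\end{proof}

\begin{Lemma}\label{center}
Fix $\varepsilon\in(0,1]$ with $e^{-\Lambda\varepsilon^2}\geq(1+q)/2$. If $W$ is a
domain with $\Omega\subseteq W\subseteq\{x:d(x,\Omega)<\varepsilon\ell\}$, then
$\|\varphi_W\|_\infty\lesssim\varphi_W(o)$.
\end{Lemma}

\begin{proof}
Let $M=\|\varphi_W\|_\infty$, which is finite by \eqref{sup}, and let
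$r=\varepsilon\ell$. Given $x\in W$, the ball of Lemma \ref{ball} satisfies
$\varphi_W\leq M\one_{X\setminus B}+H^{1/\varepsilon}\varphi_W(o)$. By \eqref{eig}
and \eqref{mono},
\[
  \frac{1+q}{2}\,\varphi_W(x)\leq e^{-\lambda_Wr^2}\varphi_W(x)
  =P^W_{r^2}\varphi_W(x)\leq qM+H^{1/\varepsilon}\varphi_W(o).
\]
Taking the supremum over $x$ gives $M\leq2H^{1/\varepsilon}\varphi_W(o)/(1-q)$.
\end{proof}

\subsection{Comparison across a John domain}\label{compsec}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\varepsilon$ from Lemma \ref{center} and $T$ from Lemma \ref{survival}. Both
$U$ and $W$ lie in $B(o,2\ell)$, and $\lambda_U\ell^2\leq\Lambda$ by \eqref{eig}.
Hence $\lambda_UT\lesssim1$, and
$\|\varphi_U\|_\infty\lesssim\|\varphi_W\|_\infty$ by \eqref{sup}. By \eqref{mono}
and the two lemmas, we have on $U$
\[
  \varphi_U=e^{\lambda_UT}P^U_T\varphi_U
  \lesssim\|\varphi_U\|_\infty\,P^\Omega_T\one
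  \lesssim\frac{\|\varphi_U\|_\infty}{\varphi_W(o)}\,\varphi_W
  \lesssim\varphi_W. \qedhere
\]
\end{proof}

\begin{Rmk}
The closeness of $W$ to $\Omega$ serves only to bound $\varphi_W(o)$ from below.
For an arbitrary domain $W\supseteq\Omega$, the first two inequalities in the last
display, together with \eqref{sup} for $U=\Omega$, give
\[
  \varphi_W\gtrsim\mu(\Omega)^{1/2}\varphi_W(o)\,\varphi_\Omega
  \quad\text{on }\Omega .
\]
So a lower bound at the single point $o$ always extends to all of $\Omega$. Such a
bound may come, for example, from a Harnack chain to a point where $\varphi_W$ is
large, as in \cite[Theorem 4.4]{CS}.
\end{Rmk}

\subsection{Upper and lower bounds between inner uniform domains}

\begin{Theo}\label{general}
Let $X$ satisfy Assumption \ref{assum}, and let $V\subseteq U\subseteq V'$ be
domains. Suppose that $V$ and $V'$ are $(C_0,c_0)$-inner uniform, and that
$\diam_{V'}\leq K\diam_V$ and $\diam_V\leq KR$ for some $K\geq1$.
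\begin{enumerate}
\item We have $\varphi_U\lesssim\varphi_{V'}$ on $U$.
\item If $U$ is $(C_0,c_0)$-inner uniform, then $\varphi_V\lesssim\varphi_U$ on $V$.
\item There is $\eta>0$ such that, if $\mu(V')\leq(1+\eta)\mu(V)$, then
$\varphi_V\lesssim\varphi_U$ on $V$ with no further assumption on $U$.
\end{enumerate}
The number $\eta$ and the implied constants depend only on $D_0,P_0,C_0,c_0,K$.
\end{Theo}

\begin{proof}
Put $\ell=4C_0\rho_{V'}/c_0$ and $\kappa=c_0^2/(16C_0K)$. By Lemma \ref{iujohn},
$\rho_{V'}\leq K\diam_V\leq4K\rho_V/c_0$. Therefore
$\ell\leq(4C_0K^2/c_0)R$ and $\kappa\ell\leq\rho_V$. In particular, $V$ contains a
ball of radius $\kappa\ell$. Since the inradius increases with the domain, Lemma
\ref{iujohn} also shows that every $(C_0,c_0)$-inner uniform domain between $V$
and $V'$ is $(\kappa,\ell)$-John.

Parts 1 and 2 are now Theorem \ref{main} for the chains
$U\subseteq V'\subseteq V'$ and $V\subseteq U\subseteq U$.

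Part 3 is Theorem \ref{main} for the chain $V\subseteq V\subseteq U$, once we show
that $d(x,V)<\varepsilon\ell$ for every $x\in V'$. Lemma \ref{ball}, with
$\Omega=V'$ and $s=3/\varepsilon$, provides a ball
$B\subseteq V'\cap B(x,\varepsilon\ell)$ of radius $\kappa\varepsilon\ell/6$. The
concentric ball of radius $3\ell$ contains $V$. By doubling, $\mu(B)>\eta\mu(V)$
for some $\eta>0$ depending only on the stated parameters. If
$\mu(V'\setminus V)\leq\eta\mu(V)$, then $B$ must meet $V$, as required.
\end{proof}

\begin{Rmk}
In \cite{CS}, the outer domain belongs to a family of $(C_0,c_0)$-inner uniform
domains $V_c\supseteq V$ with $\mu(V_c)=f(c)\mu(V)$ and $\diam_{V_c}=g(c)\diam_V$,
where $f(c),g(c)\to1$ as $c\downarrow1$. Parts 1 and 2, with $V'=V_c$ and
$K=\max\{g(c),16/c_0\}$, give \cite[Theorem 4.2]{CS}. Part 3, with $K=2$ and $c>1$
chosen so that $g(c)\leq2$ and $f(c)\leq1+\eta$, gives \cite[Theorem 4.3]{CS}. In
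the latter result the constant no longer depends on the measure of the boundary
layers of $V$, and the hypothesis that a certain neighborhood of $V_c$ does not
cover $X$ is no longer needed.
\end{Rmk}

\begin{proof}[Proof of Theorem \ref{euclid}]
Here $R=\infty$, and $D_0,P_0$ depend only on $n$. The domain $V'=cV$ is
$(C_0,c_0)$-inner uniform, with $\diam_{V'}=c\diam_V$ and $\mu(V')=c^n\mu(V)$. The
first statement is parts 1 and 2 of Theorem \ref{general} with $K=c_1$. The second
is parts 1 and 3 with $K=2$ and $c_*=\min\{2,(1+\eta)^{1/n}\}$.
\end{proof}

\end{document}
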